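\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rt}{^{\rightarrow}}
\newcommand{\lf}{^{\leftarrow}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\mir}[1]{\overline{#1}}

\title{L-shaped point set embeddings of trees: \\ a superlinear lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{L-shaped} embedding of a tree, the vertices are placed on distinct points of a prescribed set, each edge consists of one horizontal and one vertical segment, and no two edges cross.
It is known that $O(n^{1.55})$ points always suffice to embed an $n$-vertex tree with maximum degree~4, and it has been open whether a linear or near-linear number of points is enough.
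We show that it is not: there are sets of $\Omega(n^{1.024})$ points in which the perfect ternary tree on $n$~vertices has no L-shaped embedding.
We also show that the exponential factor in the known upper bound~$2^kn$ for trees of pathwidth~$k$ cannot be avoided, and that linearly many points may force linearly many crossings or additional bends.
The point sets are explicit, and the proofs do not use a computer.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a finite set of points in the plane whose $x$-coordinates are distinct and whose $y$-coordinates are distinct; all point sets in this paper are of this kind.
An \emph{L-shaped embedding} of a tree or forest in~$S$ assigns distinct points of~$S$ to the vertices and draws each edge with one horizontal and one vertical segment, so that edges meet only in common end vertices.
Such an embedding can exist only if all degrees are at most~4.
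For $d\in\{3,4\}$, we write $f_d(n)$ for the least~$N$ such that all $n$-vertex trees with maximum degree~$d$ have an L-shaped embedding in all sets of $N$~points.

These embeddings were first studied in~\cite{KS,FHMSW,DFFGK}, and the central problem since then has been to determine the growth of~$f_d(n)$.
Di~Giacomo, Frati, Fulek, Grilli, and Krug~\cite{DFFGK} proved that $f_4(n)=O(n^2)$.
Aichholzer, Hackl, and Scheucher~\cite{AHS,Sch} lowered the exponent to $\log_2 3\approx 1.585$.
Biedl, Chan, Derka, Jain, and Lubiw~\cite{BCDJL} then obtained $f_3(n)=O(n^{1.22})$ and $f_4(n)=O(n^{1.55})$, and remarked that a bound such as $O(n\log n)$ would require a breakthrough.

Much less is known from below.
For several years it was conceivable that $f_4(n)=n$.
M\"utze and Scheucher~\cite{MS} refuted this by showing that $f_4(n)>n$ for seven values of~$n$ between~13 and~20.
They also gave infinitely many \emph{ordered} trees, i.e., trees with a prescribed cyclic order of the edges at each vertex, that need at least $n+1$ points.
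They left open whether there is such an infinite family of unordered trees.
All of these results are consistent with $f_4(n)=n+O(1)$.

\subsection{Our results}

Our main result is that $f_4(n)$ exceeds~$n$ by a polynomial factor.
A rooted tree is \emph{perfect ternary} if every non-leaf has three children and all leaves have the same distance from the root.

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that for every perfect ternary tree on $n>1$ vertices there is a set of at least $cn^{1.024}$ points in which the tree has no L-shaped embedding.
Consequently, $f_4(n)=\Omega(n^{1.024})$.
\end{theorem}

This rules out every upper bound of the form $n^{1+o(1)}$.
The trees in the theorem are unordered, so the same lower bound holds for ordered trees.
Our constant~$c$ is small, and the theorem gives no information for small~$n$.

Trees of pathwidth~$k$ can be embedded in any set of $2^kn$ points~\cite{Sch,AHS}.
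Our second result shows that the dependence on~$k$ must be exponential, even if a constant fraction of the edges, depending on~$k$, may be left out.

\begin{theorem}
\label{thm:robust}
There is a constant $c>0$ such that for all $k,m\geq 1$ there are a tree~$T$ on $n=2m(2\cdot 3^k-1)$ vertices, with maximum degree~4 and pathwidth at most~$k+1$, and a set~$S$ of at least $c\cdot 1.027^k\cdot n$ points with the following property:
no forest obtained from~$T$ by deleting fewer than $m$~edges has an L-shaped embedding in~$S$.
\end{theorem}

Thus for every constant~$C$ there are $\varepsilon>0$ and arbitrarily large instances with $n$~vertices and at least $Cn$~points in which every drawing with L-shaped edges has at least $\varepsilon n$ crossings, and every planar orthogonal drawing has at least $\varepsilon n$ edges with more than one bend.

Both theorems rest on point sets that cannot hold two vertices far from the leaves, no matter which points surround them.
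To make this precise, we call a forest of rooted trees \emph{levelled} if in each of its trees all leaves have the same distance from the root.
The \emph{height}~$h(v)$ of a vertex is its distance to the leaves below it.
A vertex is \emph{deficient} if it has positive height and degree less than~4.
For example, the only deficient vertex of a perfect ternary tree is the root.

\begin{definition}[Blocks and sparse point sets]
\label{def:sparse}
A point lies \emph{between} the points $p$ and~$q$ if at least one of its two coordinates lies strictly between the corresponding coordinates of $p$ and~$q$.
A subset $P\subseteq S$ is a \emph{block} of~$S$ if every point of~$S$ that lies between two points of~$P$ belongs to~$P$.

A point set~$P$ is \emph{$k$-sparse} if the following holds for every L-shaped embedding of a levelled forest in a point set that has $P$ as a block:
if no deficient vertex is mapped to~$P$, then at most one vertex of height at least~$k$ is mapped to~$P$.
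\end{definition}

\begin{theorem}
\label{thm:sparse}
For every $k\geq 1$ there is a $k$-sparse set of at least $3.081^{k-7}$ points.
\end{theorem}

What matters here is that the base exceeds~3, the growth rate of the trees.
Our sets are nested staircases whose direction alternates from one level to the next.
We first show that three suitable $(k-1)$-sparse sets placed along a diagonal form a $k$-sparse set.
This only matches the growth of the trees.
We then show that two $(k-3)$-sparse sets can be inserted into the gaps without being of any use to an embedding.
Making this insertion throughout the recursion yields the polynomial gain.

\subsection{Related work}

The closest earlier work is~\cite{MS}, from which we take two ideas.
One is to use staircase point sets, which in our terminology are nested to depth two.
The other is their key lemma, which says that a two-point box of a staircase cannot hold two vertices of degree~4.
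Lemma~\ref{lem:corner} below is the same crossing argument for an arbitrary pair of points.
Staircases nested to arbitrary depth are the diagrams of separable permutations~\cite{BBL}.

For perfect ternary trees, $O(n^{1.465})$ points suffice~\cite{AHS,BCDJL}.
For ordered caterpillars with one leaf on either side of each inner spine vertex, $O(n)$ points suffice~\cite{Roller}.
Linear bounds for all trees with maximum degree~4 are known in two relaxed models.
If L-shaped edges may cross, then $7n/3+O(1)$ points are enough~\cite{Sch}.
If the drawing is planar but the edges may be arbitrary shortest paths in the grid spanned by the points, then $\lfloor 11n/8\rfloor$ points are enough~\cite{BBHL}.
Theorem~\ref{thm:main} separates planar L-shaped embeddings polynomially from both models.

A lower bound of similar form is known for a different problem.
Bui~\cite{Bui} proved that straight-line orthogonal grid drawings of perfect ternary trees need area $\Omega(n^{1.031})$, provided that disjoint subtrees have disjoint bounding boxes.
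We make no such assumption, and our argument is unrelated.

\subsection{Outline of this paper}

Section~\ref{sec:key} contains the geometric lemmas.
In Section~\ref{sec:sparse} we construct the point sets and prove Theorem~\ref{thm:sparse}.
Theorems~\ref{thm:main} and~\ref{thm:robust} are derived in Section~\ref{sec:main}, and Section~\ref{sec:open} lists some open problems.

\section{Key lemmas}
\label{sec:key}

We write $p\searrow q$ if $x(p)<x(q)$ and $y(p)>y(q)$, and we then call $p,q$ a \emph{falling pair}.
A point set is a \emph{falling chain} with \emph{parts} $P_1,\ldots,P_m$, written $P_1\ominus\cdots\ominus P_m$, if it is the union of these sets and $p\searrow q$ holds whenever $p\in P_i$, $q\in P_j$, and $i<j$.
The mirror image of~$P$ in a vertical line is denoted by~$\mir{P}$, and a \emph{rising chain} is the mirror image of a falling chain.
If a rising or falling chain is a block, then so is every union of consecutive parts.

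Embeddability depends only on the orders of the $x$- and $y$-coordinates, so we do not distinguish point sets for which these orders agree.
Sparseness is invariant under the symmetries of the square, and a $k$-sparse set is also $(k+1)$-sparse.

\begin{definition}
\label{def:chain}
A rising or falling chain is a \emph{$k$-chain} if it is $k$-sparse and each of its parts is $(k-1)$-sparse.
It is \emph{short} if it has at most three parts.
A rising $k$-chain is \emph{tame} if each of its parts is $(k-2)$-sparse or is a falling chain of three short rising $(k-2)$-chains.
A falling $k$-chain is \emph{tame} if its mirror image is tame.
\end{definition}

Every $k$-chain is also a $(k+1)$-chain.
A single point is a short and tame $k$-chain for every~$k$, both rising and falling.

For the rest of this section we fix an L-shaped embedding of a levelled forest, and we identify vertices with their points.
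A block is \emph{regular} if it contains no deficient vertex.
Note that every neighbor of a vertex~$v$ has height at least $h(v)-1$, and only the parent of~$v$ has height larger than~$h(v)$.

\begin{lemma}
\label{lem:chain}
Let $P$ be a regular block that is a rising $k$-chain.
\begin{enumerate}[label=(\alph*),itemsep=0ex,topsep=1mm]
\item $P$ contains at most one vertex of height at least~$k$.
\item No two vertices of height at least~$k-1$ in~$P$ form a falling pair.
\item If $P$ is short, then it contains at most three vertices of height at least~$k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(a) holds as $P$ is $k$-sparse.
Each part is a regular block, so it contains at most one vertex of height at least~$k-1$.
This gives~(c).
It also gives~(b), as a falling pair in a rising chain lies within one part.
\end{proof}

At a vertex~$v$ of degree~4, exactly one edge leaves in each of the four directions.
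We denote the other end vertices of these edges by $v\rt,v\lf,v\up,v\dn$, and we call their first segments the right, left, top, and bottom \emph{arm} of~$v$.
For instance, the right arm runs from~$v$ to the point $(x(v\rt),y(v))$.

We will use two symmetries that map rising chains to rising chains and falling chains to falling chains.
The reflection in the line $y=-x$ preserves the relation~$\searrow$; it exchanges right arms with bottom arms, and left arms with top arms.
The rotation by~$180^\circ$ reverses the relation~$\searrow$ and exchanges opposite arms.

\begin{lemma}
\label{lem:corner}
Let $v\searrow w$ be two vertices of degree~4.
\begin{enumerate}[label=(\alph*),itemsep=0ex,topsep=1mm]
\item If $v\rt\neq w$, then $v\rt$ or $w\up$ lies between $v$ and~$w$.
\item If $v\dn\neq w$, then $v\dn$ or $w\lf$ lies between $v$ and~$w$.
\end{enumerate}
In particular, at least one of $v\rt,w\up,v\dn,w\lf$ lies between $v$ and~$w$.
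\end{lemma}

\begin{proof}
If $v\rt\neq w$, then the right arm of~$v$ and the top arm of~$w$ belong to different edges.
If neither $v\rt$ nor~$w\up$ lies between $v$ and~$w$, then both arms contain the point $(x(w),y(v))$.
This point is not a vertex, contradicting planarity.
This proves~(a), and (b) is symmetric.
The last statement follows since $v\rt\neq v\dn$.
\end{proof}

The next lemma shows that two vertices of large height in a falling chain force several further vertices into the parts that separate them.

\begin{lemma}
\label{lem:middle}
Let $k\geq 2$, and let $U=P\ominus M\ominus Q$ be a regular block, where $P$ and~$Q$ are rising $(k-1)$-chains and $M$ is an arbitrary, possibly empty, point set.
Suppose that each of $P$ and~$Q$ contains a vertex of height at least~$k$.
Then $M$ contains two vertices of height at least~$k-1$, or four vertices of height at least~$k-2$.
\end{lemma}

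\begin{proof}
Let $v\in P$ and $w\in Q$ have height at least~$k$; see Figure~\ref{fig:lemmas}~(left).
Call a vertex \emph{high} if its height is at least~$k-1$, and assume that $M$ contains at most one high vertex.
By Lemma~\ref{lem:chain}~(a), the only high vertices in $P\cup Q$ are $v$ and~$w$.

By Lemma~\ref{lem:corner}, some $z\in\{v\rt,w\up,v\dn,w\lf\}$ lies between $v$ and~$w$, and by symmetry we may assume that $z=w\lf$.
This vertex is high and belongs to~$U$.
Hence $z\in M$, and the high vertices in~$U$ are exactly the three vertices $v\searrow z\searrow w$.
If $h(z)\geq k$, then Lemma~\ref{lem:corner} applied to $v$ and~$z$ would give a fourth one.
So $h(z)=k-1$, and $w$ is the parent of~$z$.
In particular, $z$ is not adjacent to~$v$.

The vertices $v\rt,w\up,v\dn$ are therefore high and different from~$z$, so none of them lies between $v$ and~$w$.
Lemma~\ref{lem:corner}~(a) gives $v\rt=w$, and $v\dn$ must lie below~$w$.
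Let $R$ be the axis-parallel rectangle with corners $v$ and~$w$.
The edge~$vw$ covers the top and right sides of~$R$, and the bottom arm of~$v$ covers its left side.
The edge~$wz$ covers the portion of the bottom side to the right of~$x(z)$, and it enters~$z$ from below.

Thus the children of~$z$ are $z\lf,z\up,z\rt$, and they have height~$k-2$.
The edges from~$z$ to its children start in the interior of~$R$ and avoid the covered portion of its boundary.
For~$z\lf$, the left side gives $x(v)<x(z\lf)<x(z)$, and then the top side gives $y(z\lf)<y(v)$.
So $z\lf\in P\cup M$ and $v\searrow z\lf$.
In the same way, the top and left sides give $y(z)<y(z\up)<y(v)$ and $x(z\up)>x(v)$, so $z\up\in P\cup M$ and $v\searrow z\up$.
Finally, the right and bottom sides give $x(z)<x(z\rt)<x(w)$ and $y(z\rt)>y(w)$, so $z\rt\in M\cup Q$ and $z\rt\searrow w$.

By Lemma~\ref{lem:chain}~(b), neither $P$ nor~$Q$ contains a falling pair of vertices of height at least~$k-2$.
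Hence $z$ and its three children all lie in~$M$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\begin{scope}
\draw[dashed,gray] (-0.7,3.1) rectangle (1.2,4.6);
\draw[dashed,gray] (1.4,1.1) rectangle (3.6,2.9);
\draw[dashed,gray] (3.8,-0.6) rectangle (5.7,0.9);
\node at (1.5,4.4) {$P$};
\node at (3.95,2.7) {$M$};
\node at (6.0,0.7) {$Q$};
\draw[thick] (0,-0.9)--(0,4)--(5,4)--(5,0)--(2.5,0)--(2.5,2);
\draw[thick,->] (2.5,2)--(1.8,2);
\draw[thick,->] (2.5,2)--(3.2,2);
\draw[thick,->] (2.5,2)--(2.5,2.65);
\fill (0,4) circle (2.3pt) node[above left] {$v$};
\fill (5,0) circle (2.3pt) node[below right] {$w$};
\fill (2.5,2) circle (2.3pt) node[below right] {$z$};
\end{scope}
\begin{scope}[xshift=8.5cm]
\draw[dashed,gray] (-0.7,3.45) rectangle (0.7,4.6);
\draw[dashed,gray] (0.95,2.1) rectangle (2.4,3.3);
\draw[dashed,gray] (2.6,0.7) rectangle (4.05,1.9);
\draw[dashed,gray] (4.3,-0.6) rectangle (5.7,0.55);
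\node at (1.0,4.4) {$P$};
\node at (2.8,3.15) {$K_1$};
\node at (4.45,1.8) {$K_2$};
\node at (6.1,0.4) {$K_3$};
\draw[thick] (1.7,2.7)--(1.7,4)--(0,4)--(0,1.3)--(3.3,1.3);
\draw[thick] (-1,0)--(5,0)--(5,4.9);
\draw[thick,->] (1.7,2.7)--(1.15,2.7);
\draw[thick,->] (1.7,2.7)--(1.7,2.2);
\draw[thick,dotted,->] (1.7,2.7)--(2.25,2.7);
\draw[thick,->] (3.3,1.3)--(3.85,1.3);
\draw[thick,->] (3.3,1.3)--(3.3,0.8);
\draw[thick,dotted,->] (3.3,1.3)--(3.3,1.8);
\fill (0,4) circle (2.3pt) node[above left] {$u$};
\fill (1.7,2.7) circle (2.3pt) node[above left] {$p$};
\fill (3.3,1.3) circle (2.3pt) node[above left] {$q$};
\fill (5,0) circle (2.3pt) node[below right] {$w$};
\end{scope}
\end{tikzpicture}
\caption{The configurations in the proofs of Lemma~\ref{lem:middle} (left) and Lemma~\ref{lem:gap} (right).
Solid arrows lead to vertices in~$M$ and in $K_1\cup K_2$, respectively.
At least one of the two dotted arrows also leads to a vertex in $K_1\cup K_2$.
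On the right, the parts of~$Q$ other than~$K$ are not shown.}
\label{fig:lemmas}
\end{figure}

The last lemma of this section is the source of the gain over the factor~3.
It shows that a small part next to a tame part cannot take any of the vertices demanded by Lemma~\ref{lem:middle}.

\begin{lemma}
\label{lem:gap}
Let $k\geq 4$, and let $U$ be a regular block of the form $P\ominus Q$ or $Q\ominus P$, where $P$ is a rising $(k-3)$-chain and $Q$ is a tame rising $(k-1)$-chain.
If $Q$ contains a vertex of height at least~$k$, then $P$ contains no vertex of height at least~$k-2$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $U=P\ominus Q$.
Suppose that $u\in P$ and $w\in Q$ satisfy $h(u)\geq k-2$ and $h(w)\geq k$; see Figure~\ref{fig:lemmas}~(right).
Let $K$ be the part of~$Q$ that contains~$w$.
As $Q$ is a rising chain,
\begin{equation}
\label{eq:pocket}
\text{every point $r\in Q$ with $r\searrow w$ lies in~$K$.}
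\end{equation}
Let $R$ be the axis-parallel rectangle with corners $u$ and~$w$.
The vertices $w\up$ and~$w\lf$ have height at least~$k-1$, so by Lemma~\ref{lem:chain}~(a) each of them equals~$u$ or lies outside~$U$.
In both cases, the top arm of~$w$ covers the right side of~$R$, and the left arm of~$w$ covers the bottom side.

We first locate the vertices $p:=u\rt$ and $q:=u\dn$, which have height at least~$k-3$.
Suppose that $p\neq w$.
Then the edge~$up$ avoids the right and bottom sides of~$R$, so $x(u)<x(p)<x(w)$ and $y(p)>y(w)$.
Thus $p\in U$ and $p\searrow w$.
Since $P$ is $(k-3)$-sparse and contains~$u$, we have $p\in Q$, and \eqref{eq:pocket} gives $p\in K$.
Since $K$ is $(k-2)$-sparse and contains~$w$, it follows that $h(p)=k-3$ and $h(u)=k-2$.
The same conclusions hold for~$q$ if $q\neq w$.
At least one of $p,q$ differs from~$w$, so $h(u)=k-2$.
But then $u$ is not adjacent to~$w$, and the conclusions hold for both $p$ and~$q$.
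In particular, $p$ and~$q$ are children of~$u$.

The block~$K$ contains the three vertices $p,q,w$, so it is not $(k-3)$-sparse.
As $Q$ is tame, we have $K=K_1\ominus K_2\ominus K_3$ with short rising $(k-3)$-chains~$K_i$.
Each~$K_i$ contains exactly one of $p,q,w$.
From $p\searrow w$ and $q\searrow w$ we get $w\in K_3$.
After a reflection in the line $y=-x$, if necessary, we have $p\in K_1$ and $q\in K_2$.
Hence
\[
u\searrow p\searrow q\searrow w \qquad\text{and}\qquad p\up=q\lf=u .
\]
The six other neighbors of $p$ and~$q$ are distinct grandchildren of~$u$, and they have height~$k-4$.
We show that five of them lie in the block $K_1\cup K_2$.

\begin{itemize}[leftmargin=3ex,itemsep=0.4ex,topsep=1mm]
\item
The edges from~$q$ to $q\rt$ and~$q\dn$ avoid the right and bottom sides of~$R$.
So both vertices lie between $q$ and~$w$, and hence in~$K$, and they satisfy $q\rt\searrow w$ and $q\dn\searrow w$.
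By Lemma~\ref{lem:chain}~(b), neither of them lies in~$K_3$.

\item
The bottom arm of~$p$ avoids the left arm of~$q$, which spans the $x$-coordinates from $x(u)$ to~$x(q)$.
So $y(q)<y(p\dn)<y(p)$, and $p\dn\in K_1\cup K_2$.

\item
The left arm of~$p$ avoids the bottom arm of~$u$, so $x(u)<x(p\lf)<x(p)$.
The vertical segment of the same edge avoids the right arm of~$u$ and the left arm of~$q$, so $y(q)<y(p\lf)<y(u)$.
Thus $p\lf\in U$ and $u\searrow p\lf\searrow w$.
By Lemma~\ref{lem:chain}~(b) we have $p\lf\notin P$, so \eqref{eq:pocket} gives $p\lf\in K$.
As $p\lf$ is to the left of~$p$, it lies in~$K_1$.

\item
The vertices $p$ and~$q$ are not adjacent.
By Lemma~\ref{lem:corner}~(a), one of $p\rt$ and~$q\up$ lies between them, and hence in $K_1\cup K_2$.
\end{itemize}

Together with $p$ and~$q$, we have found seven vertices of height at least~$k-4$ in $K_1\cup K_2$.
By Lemma~\ref{lem:chain}~(c) there are at most six, a contradiction.
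\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}
\label{sec:sparse}

The lemmas of the previous section give two rules for building $k$-chains.

\begin{lemma}
\label{lem:rules}
Let $k\geq 4$.
Let $Q$ and~$M$ be rising $(k-1)$-chains, where $M$ is short, and let $P$ be a rising $(k-3)$-chain.
\begin{enumerate}[label=(\alph*),itemsep=0ex,topsep=1mm]
\item $Q\ominus M\ominus Q$ is a short falling $k$-chain.
\item If $Q$ is tame, then $Q\ominus P\ominus M\ominus P\ominus Q$ is a falling $k$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases all parts are rising $(k-1)$-chains, and in particular they are $(k-1)$-sparse.
It remains to show that the whole set is $k$-sparse.
Suppose that in some embedding it is a regular block containing two vertices of height at least~$k$.
They lie in different parts, so we can name them $v\searrow w$.
Let $M'$ be the union of the parts that come after the part of~$v$ and before the part of~$w$.

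We claim that every vertex of height at least~$k-2$ in~$M'$ lies in~$M$.
In case~(a) this holds since $M'\subseteq M$.
In case~(b), if $M'$ includes the first copy of~$P$, then $v$ lies in the first copy of~$Q$.
By Lemma~\ref{lem:gap}, this copy of~$P$ then contains no vertex of height at least~$k-2$.
The same argument with~$w$ applies to the second copy of~$P$, which proves the claim.

By Lemma~\ref{lem:chain}~(a) and~(c) applied to~$M$, the set~$M'$ therefore contains at most one vertex of height at least~$k-1$, and at most three of height at least~$k-2$.
This contradicts Lemma~\ref{lem:middle}, applied to the block formed by~$M'$ and the parts of $v$ and~$w$.
\end{proof}

Rule~(b) cannot be applied at every step, as it needs short and tame chains as input.
We therefore interleave the two rules, using five sequences of point sets.
For $k\in\{1,2,3\}$, each of $A_k,B_k,C_k,D_k,E_k$ is a single point.
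For $k\geq 4$ we define
\begin{align*}
A_k&:=\mir{E}_{k-1}\ominus\mir{A}_{k-1}\ominus\mir{E}_{k-1},\\
B_k&:=\mir{A}_{k-1}\ominus\mir{A}_{k-1}\ominus\mir{A}_{k-1},\\
C_k&:=\mir{B}_{k-1}\ominus\mir{B}_{k-1}\ominus\mir{B}_{k-1},\\
D_k&:=\mir{C}_{k-1}\ominus\mir{A}_{k-3}\ominus\mir{B}_{k-1}\ominus\mir{A}_{k-3}\ominus\mir{C}_{k-1},\\
E_k&:=\mir{D}_{k-1}\ominus\mir{A}_{k-3}\ominus\mir{A}_{k-1}\ominus\mir{A}_{k-3}\ominus\mir{D}_{k-1}.
\end{align*}

\begin{lemma}
\label{lem:sets}
For every $k\geq 1$, the sets $A_k,B_k,C_k,D_k,E_k$ are falling $k$-chains.
Moreover, $A_k,B_k,C_k$ are short, and $C_k,D_k$ are tame.
\end{lemma}

\begin{proof}
We use induction on~$k$, the cases $k\leq 3$ being trivial.
Let $k\geq 4$.
In each of the five definitions, the middle part is $\mir{A}_{k-1}$ or~$\mir{B}_{k-1}$, so it is a short rising $(k-1)$-chain.
Hence Lemma~\ref{lem:rules}~(a) applies to $A_k,B_k,C_k$.
The outer parts of $D_k$ and~$E_k$ are tame, so Lemma~\ref{lem:rules}~(b) applies to these two sets.

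To see that $C_k$ and~$D_k$ are tame, we inspect their parts.
The part~$\mir{A}_{k-3}$ is $(k-2)$-sparse.
The parts $\mir{B}_{k-1}$ and~$\mir{C}_{k-1}$ are single points if $k=4$.
Otherwise they are rising chains of three copies of $A_{k-2}$ and of~$B_{k-2}$, respectively, and these are short falling $(k-2)$-chains.
\end{proof}

In particular, $A_k$ is $k$-sparse, and it remains to count its points.
Let $a_k:=|A_k|$.
For $k\geq 8$ the definitions give $|B_{k-3}|=3a_{k-4}$ and $|C_{k-3}|=9a_{k-5}$, and then
\begin{align*}
|D_{k-2}|&=2|C_{k-3}|+|B_{k-3}|+2a_{k-5}=3a_{k-4}+20a_{k-5},\\
|E_{k-1}|&=2|D_{k-2}|+a_{k-2}+2a_{k-4}=a_{k-2}+8a_{k-4}+40a_{k-5},\\
a_k&=a_{k-1}+2|E_{k-1}|=a_{k-1}+2a_{k-2}+16a_{k-4}+80a_{k-5}.
\end{align*}
The number $\lambda:=3.081$ satisfies
\[
\lambda^5<277.7<\lambda^4+2\lambda^3+16\lambda+80 .
\]
As $a_k\geq 1\geq\lambda^{k-7}$ for $k\leq 7$, induction gives $a_k\geq\lambda^{k-7}$ for all $k\geq 1$.
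This proves Theorem~\ref{thm:sparse}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:robust}}
\label{sec:main}

We keep the notation $\lambda=3.081=3\cdot 1.027$, and we note that $\log_3\lambda>1.0242$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The root of a perfect ternary tree is deficient, which costs us a logarithmic number of exceptions.
We say that $A_j,\ldots,E_j$ and their mirror images have \emph{index}~$j$.
Consider an L-shaped embedding of a perfect ternary tree in~$A_k$.
We claim that every block of index $j\leq k$ contains at most $4j$ vertices of height at least~$k$.

This is clear for $j\leq 3$.
It is also clear if the block does not contain the root, as then it contains at most one such vertex by Lemma~\ref{lem:sets}.
Otherwise the block has at most five parts, all of index less than~$j$.
The part with the root contains at most $4(j-1)$ such vertices by induction, and each other part contains at most one.
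This proves the claim.

Now consider the perfect ternary tree of height~$H$, which has $n<3^{H+1}$ vertices.
By decreasing~$c$ we may assume that $H$ is large.
Put $d:=\lceil\log_3(4H)\rceil$ and $k:=H-d\geq 1$.
The tree has $3^d\geq 4H>4k$ vertices of height~$k$, so by the claim it has no L-shaped embedding in~$A_k$.
Since $\lambda^d\leq 9^d\leq(12H)^2$, we have
\[
|A_k|\geq\lambda^{H-d-7}\geq\frac{\lambda^{H-7}}{144H^2}=\Omega\bigl(3^{1.024H}\bigr)=\Omega\bigl(n^{1.024}\bigr).
\]

For arbitrary~$n$, take the largest perfect ternary tree with at most $n$~vertices.
It has at least $n/3$ vertices.
Attaching a path to one of its leaves gives an $n$-vertex tree that cannot be embedded in the same point set, nor in any subset of it.
Hence $f_4(n)=\Omega(n^{1.024})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $T_k$ be the tree whose root has four children, each of which is the root of a perfect ternary tree of height~$k-1$.
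It has $2\cdot 3^k-1$ vertices, none of them deficient, and its root has height~$k$.
To obtain~$T$, take $2m$ copies of~$T_k$, mark one leaf in each copy, and join the marked leaves by a path.
This tree has maximum degree~4.

A path decomposition of~$T$ of width at most~$k+1$ is obtained as follows.
For each copy in turn, list its root-to-leaf paths in depth-first order, and add its marked leaf to each of these bags.
Between two consecutive copies, insert a bag consisting of their two marked leaves.

Let $S$ be a falling chain of $m$~copies of~$A_k$.
As $n\leq 4m\cdot 3^k$, we have
\[
|S|\geq m\lambda^{k-7}\geq\frac{1.027^k}{4\lambda^7}\,n .
\]
Deleting fewer than $m$~edges from~$T$ leaves at least $m+1$ copies of~$T_k$ intact.
These copies form a levelled forest without deficient vertices.
In an L-shaped embedding of this forest in~$S$, two of the roots would lie in the same copy of~$A_k$.
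This is impossible, as that copy is a $k$-sparse block.
\end{proof}

\section{Open problems}
\label{sec:open}

The function~$f_4(n)$ is now known to lie between $\Omega(n^{1.024})$ and $O(n^{1.55})$, and the main remaining problem is to find the correct exponent.
Our construction was chosen to keep the proof short, and we do not expect it to be optimal.
For perfect ternary trees the exponent lies between $1.024$ and~$1.465$, and for trees of pathwidth~$k$ the base of the exponential factor lies between $1.027$ and~$2$.

Our proofs allow any cyclic order of the edges at each vertex.
Do ordered trees need polynomially more points than unordered ones?
Our point sets are also highly structured, so it is natural to ask whether $O(n)$ random points suffice with high probability.
Finally, every step of the argument goes back to Lemma~\ref{lem:corner}, which needs vertices of degree~4.
The method therefore says nothing about the conjecture of Kano and Suzuki~\cite{KS} that $f_3(n)=n$.

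\end{document}
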